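\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,epigraph}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\buy}{\textup{\textsc{buy}}}
\newcommand{\pass}{\textup{\textsc{pass}}}
\newcommand{\tl}{\underline{\theta}}
\newcommand{\tu}{\bar{\theta}}

\title{Second Opinions Subvert the (Diamond) Paradox}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\cite{whit} shows that the Diamond paradox returns to Wolinsky's search model when firms control product information as well as prices. We show that this conclusion rests on the independence of match values. In a large market in which each value is a common component less an idiosyncratic mismatch, even a slight common component produces pure-strategy equilibria in which consumer surplus stays positive as the search cost vanishes. If the common component can be as low as marginal cost, the limiting consumer surpluses are exactly those between zero and the first best, and markups can vanish. If some matches are worth less than their cost and search is cheap, the Diamond outcome is not an equilibrium at all. Throughout, consumers are identical, all of them pay to search, and nothing is advertised.
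\end{abstract}

\noindent\textbf{\textit{JEL Classifications:}} C72; D82; D83; L13

\epigraph{You better shop around.}{The Miracles (\emph{Shop Around})}

\section{Introduction}

\cite{diamond} showed that a positive search cost, however small, turns competing firms into monopolists. A consumer who has reached a store will put up with a price slightly above the one she expects elsewhere, so prices climb to the monopoly level. The best-known ways out are to let some consumers search for free (\cite{stahl}) and to differentiate the products (\cite{wol}).

\cite{whit} closed off the second route. If firms choose what a visit reveals about the match value, they pool good news with bad until the visitor is barely willing to buy. Nothing is left to search for, and monopoly is the only symmetric equilibrium outcome. He concludes that some further ingredient, such as free search for part of the population, is needed to bring search back.

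That argument assumes that match values are independent across firms. But someone who is unsure whether a particular electric car suits her is usually also unsure whether any electric car does. This paper asks what persuasion does to a search market when values are correlated. We keep identical consumers, a positive search cost, hidden prices and hidden signals.

The answer is that the paradox fails, and can fail completely. Suppose that a product's value, net of its cost, is a common component $\theta$ less an i.i.d.\ mismatch, and let $\tl$ be the lowest possible $\theta$. Under standard regularity conditions, our main result, Theorem \ref{main}, shows that every consumer surplus in
\[\Big[\,0,\ \E\big(\theta-\max\{\tl,0\}\big)^+\Big]\]
is a limit of pure-strategy equilibria as the search cost vanishes. The interval shrinks to Whitmeyer's single point when $\theta$ is constant. When $\tl\le 0$ it reaches the first best, however weak the correlation, and so contains every feasible surplus. At its top, prices converge to marginal cost. Proposition \ref{nodiamond} adds that when some matches are worth less than their cost, the Diamond outcome itself is not an equilibrium for small search costs.

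The main result lets a firm's signal depend on the common component and the mismatch separately. Two further results use only Whitmeyer's signals, which depend on the firm's own match value. For homogeneous products, Theorem \ref{homog} shows that the interval above is exactly the set of limiting surpluses, whatever $\tl$. Theorem \ref{noneed} takes any continuous i.i.d.\ distribution of values and adds an arbitrarily small chance that every product is worth slightly less than its cost. This is enough for an equilibrium with active search in which the markup vanishes with the search cost.

The intuition is as follows. With correlated values, a consumer who is told to buy has a new reason to visit another firm: she can get a second opinion. A persuading firm oversells until she is exactly indifferent about seeking one. Her search cost is then fully offset by the value of that opinion, so the slack that Diamond's firms exploit is gone. A slightly higher price sends her to a rival, who will typically offer an equally good product for less. The firm could recover the slack by overselling less, but in our equilibria the lost sales outweigh the higher price.

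The closest earlier work, besides \cite{whit}, is \cite{board}. They show that when sellers disclose information about a common state and cannot see a buyer's beliefs, there is an equilibrium that approaches full disclosure as the search cost vanishes. The idea that the option to consult another seller disciplines a persuader is theirs. Their sellers offer the same products and do not set prices, and their buyers stop at the first seller. We show that this option can discipline prices, all the way down to marginal cost, and can sustain active search.

The no-search result for independent values also appears in \cite{aw} and \cite{heli}. \cite{aw,aw2} escape it through advertising. \cite{hwang} and \cite{bk} escape it through consumers whose search cost is zero or arbitrarily close to zero, and focus on competition in information. In \cite{dogan}, a third party designs the signal. \cite{heinsalu} obtains nearly competitive prices when firms signal privately known quality. None of these features is present here.

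Finally, indifference about a second quotation is familiar from \cite{bj}, and second opinions are central to the market for experts in \cite{pw}. The pairing of a price with a threshold signal comes from \cite{ar}. We verify firms' optimality by Lagrangian bounds, in the spirit of \cite{dm}.

\section{Model}

We use the large-market version of the model in \cite{whit} and allow match values to be correlated. There is a continuum of firms, with a unit mass of ex ante identical consumers per firm. Each consumer wants one unit and has a \emph{state} $\theta$ that nobody observes. Given $\theta$, her match values $X_i$ are i.i.d.\ across firms. They are uniformly bounded. Values and prices are measured net of marginal cost, so a price $p\geq 0$ is a markup, and $X_i<0$ means that product $i$ is worth less than it costs to make. Buying from firm $i$ yields $X_i-p_i$. Leaving the market yields $0$.

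Each firm commits to an \emph{offer}, which consists of a price and a signal. A signal is a measurable map from $(\theta,X_i)$ to distributions over messages. Firms draw their messages independently.

A consumer's first visit is free and each later visit costs $c>0$. A visit takes her to a new, randomly drawn firm, where she sees the offer and a message. At any time she may leave, or buy from any firm she has visited. Firms do not observe her history. A firm's profit is its price times
\[\sum_{j\geq1}\Prob\big(\text{a consumer makes a $j$th visit and, if it is to this firm, eventually buys there}\big).\]

An \emph{equilibrium} is a symmetric weak perfect Bayesian equilibrium in which consumers always expect unvisited firms to follow the equilibrium strategy. In the \emph{Diamond outcome}, nobody visits a second firm, firms earn the monopoly profit $\E X_i^+$, and consumer surplus is $0$.

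\begin{remark}
If $\theta$ is constant, the Diamond outcome is the only equilibrium outcome. This is the main theorem of \cite{whit}, stated there for $n$ firms and nonnegative values. The large-market argument is short. Let $W\ge0$ be a visitor's payoff from walking away. She and the firm can jointly gain at most $\E(X_i-W)^+$, and the firm can take almost all of this by revealing only whether $X_i>W$. An optimal offer therefore leaves her exactly $W$, so $W=\max\{0,W-c\}=0$.
\end{remark}

Call a consumer surplus \emph{attainable} if it is the limit, as $c\to0$, of the surplus in some family of equilibria, one for each small $c$. By a diagonal argument, the attainable set is closed.

The equilibria we construct share one form. Every firm charges $p>0$ and sends \pass, \buy, or a \emph{warning} that names $\theta$. In state $\theta$ these have probabilities
\[1-q,\qquad q(1-\delta(\theta)),\qquad q\delta(\theta),\]
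where $q\in(0,1]$ does not depend on the state. Thus a \pass\ says nothing about $\theta$. Write $X$ for the value at a given firm and define
\[k=c/q,\qquad u(\theta)=\E[X-p\mid \buy,\theta],\qquad w(\theta)=(1-\delta(\theta))u(\theta)-k,\]
with $u=0$ where $\delta=1$. Searching until the first message other than \pass\ costs $k$ in expectation. If the consumer then buys after \buy\ and leaves after a warning, her payoff in state $\theta$ is $w(\theta)$.

We call such an offer \emph{balanced} if it meets three conditions.
\begin{enumerate}
\item[(B1)] Where $\delta>0$, the expectation of $X$ given $\theta$ and any message is at most $p$. Where $0<\delta<1$, we have $\delta u+k\leq0$. Where $\delta<1$, the expectation of $X$ given $\theta$ is no higher after \pass\ than after \buy.
\item[(B2)] $\E[(1-\delta)(\delta u+k)]=0$.
\item[(B3)] $\E w\geq0$ and $\E w\geq\E[X-p\mid\pass]$.
\end{enumerate}
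Requirements involving \pass\ are void if $q=1$. The key condition is (B2). A second opinion costs $k$ and saves $-u$ if it is a warning, so (B2) makes a consumer who hears \buy\ indifferent about seeking one.

\begin{lemma}\label{consumer}
If all firms make a balanced offer, it is optimal to search on after \pass, buy at the first \buy, and leave at the first warning. Consumers visit $1/q$ firms on average, consumer surplus is $\E w+c$, and profit is $p\,\E[1-\delta]$.
\end{lemma}

\begin{proof}
Define a function $V$ of the consumer's history. After a warning, $V=0$. If she has heard only \pass, $V=\E w$. If she has heard \buy\ $j\geq1$ times and no warning,
\[V=\E[(1-\delta)^ju]\big/\E[(1-\delta)^j].\]
In the last case her posterior is the prior reweighted by $(1-\delta)^j$, so $V$ is the value of buying from a firm that said \buy.

First, $V$ is at least the payoff from stopping. After a warning this follows from (B1), and after passes alone from (B3). In the remaining case, (B1) shows that a firm that said \pass\ is no better than one that said \buy. Also $u\le0$ wherever $\delta>0$, so $\E[(1-\delta)^ju]\geq\E[(1-\delta)u]=\E w+k>0$, and leaving is worse than buying.

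Second, one more visit raises $V$ by at most $c$ in expectation. After a warning $V$ stays at $0$. After passes alone the expected rise is $q(\E[(1-\delta)u]-\E w)=c$. In the remaining case, the expected rise less $c$ is
\[-q\,\E[(1-\delta)^j(\delta u+k)]\big/\E[(1-\delta)^j].\]
The expectation in the numerator is $0$ at $j=1$ by (B2) and nondecreasing in $j$ by (B1).

Hence $V$ less accumulated search costs is a supermartingale with bounded increments. By optional stopping, no strategy with a finite expected number of visits yields more than $V$. Any other strategy yields $-\infty$. The stated strategy attains $V$, and the formulas follow, as the first visit is free.
\end{proof}

A deviating firm may choose any price and any signal. Its visitors may search on, learn about $\theta$ elsewhere, and return. The next lemma covers all of this with two linear inequalities.

\begin{lemma}\label{dev}
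Suppose that all other firms make a balanced offer, and that a firm charges $p'$ and uses any signal. Consumers follow Lemma \ref{consumer} until they meet this firm, and any optimal strategy afterwards. Let $y(\theta,X)$ be the probability that one of its visitors eventually buys from it. Then its profit is $p'\,\E y/q$, and
\begin{align}
\E\big[y\,(X-p'-w)\big]&\geq0,\tag{R}\\
\E\big[y\,\big(\delta(X-p')+k\big)\big]&\geq0.\tag{C}
\end{align}
If the firm conforms, so that $p'=p$ and $y$ is the probability $y^*$ of \buy, both hold with equality.
\end{lemma}

\begin{proof}
Visitors have heard only \pass, which has the same probability in every state. So the firm has $1/q$ visitors, and $(\theta,X)$ has its prior distribution among them.

At any history at which a visitor buys from the firm, she could instead visit new firms until the first message other than \pass, and leave if it is a warning. If it is \buy, she could do one of two things.
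\begin{itemize}
\item \emph{Replace}: buy from the new firm. Given $(\theta,X)$, this plan yields $w(\theta)$.
\item \emph{Check}: return to the deviator. This plan yields $(1-\delta)(X-p')-k$.
\end{itemize}
These conditional payoffs do not depend on the history, because new messages are independent of the past given $\theta$. Buying, which yields $X-p'$, must be at least as good in expectation as either plan. Integrating over the histories at which she buys gives (R) and (C). At $(p,y^*)$, both left-hand sides equal $q\,\E[(1-\delta)(\delta u+k)]=0$.
\end{proof}

Optimal strategies after a deviation exist, since payoffs are bounded and $c>0$. A balanced offer is therefore an equilibrium offer if
\begin{equation}\label{goal}\tag{$\star$}
p'\,\E y\leq p\,\E y^*\quad\text{for all $p'\geq0$ and $0\le y\le1$ that satisfy (R) and (C).}
\end{equation}
It is enough to check prices $p'$ no higher than the highest match value, since nobody buys at any other. Note that this criterion does not rely on consumers breaking ties against a deviator.

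\subsection{Differentiated Products}

Now let
\[X_i=\theta-D_i .\]
The common component $\theta$ is the value of the consumer's ideal product. It has support $[\tl,\tu]$, with $\tu>0$, and a density $h$ that is continuous and positive on the interior. The mismatches $D_i$ are i.i.d.\ and independent of $\theta$. They have support $[0,\bar d]$, a log-concave cdf $F$, and a density bounded by $L$. Define
\[\theta_0=\max\{\tl,0\},\qquad \bar t=\E[\theta\mid\theta>\theta_0],\qquad U(t)=\E\big[(\theta-t)\mathbf 1_{\{\theta>\theta_0\}}\big].\]
The function $U$ falls continuously from $\bar U=\E(\theta-\theta_0)^+$ at $t=\theta_0$ to $0$ at $t=\bar t$. For $t>0$, let
\[\lambda(t)=t-\E[D_i\mid D_i\leq t]=\int_0^t\frac{F(t-r)}{F(t)}\,dr\in(0,t].\]
By log-concavity the integrand is nondecreasing in $t$, so the continuous function $\lambda$ is strictly increasing.

Fix $t\in(\theta_0,\bar t)$ and let $q=F(t)$. Firms will use a cutoff $\tau=\tau(\theta)\in[0,t]$. They say \buy\ if $D<\tau$, warn if $\tau\le D\leq t$, and say \pass\ if $D>t$. Then $\delta$ equals $\delta_\tau=1-F(\tau)/q$, and for $\tau>0$,
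\begin{equation}\label{uform}
u=\theta-\tau+\lambda(\tau)-p .
\end{equation}
There will be three kinds of states:
\begin{itemize}
\item \emph{worthless} states, $\theta\leq-k$, in which $\tau=0$ and $\delta=1$;
\item a short interval of \emph{doubtful} states, in which $0<\delta<1$;
\item \emph{safe} states (all others), in which $\tau=t$ and $\delta=0$.
\end{itemize}

The first step is to locate the doubtful states. For $\phi>0$ and $0<\tau<\min\{t,\bar d\}$, define
\begin{equation}\label{vdef}
v(\tau)=\frac{\lambda(t)-(1+\phi\delta_\tau)\lambda(\tau)}{(1+\phi)\delta_\tau},\qquad g(\tau)=\tau-\lambda(\tau)-v(\tau).
\end{equation}
Here $\phi$ will be the ratio of the multipliers on (C) and (R). The cutoff $\tau$ will be used in state $p+g(\tau)$, where a buyer loses $v(\tau)$.

\begin{lemma}\label{locate}
There exist $\phi>0$ and $0<\tau_1<\tau_2<\min\{t,\bar d\}$ such that $g(\tau_1)\neq g(\tau_2)$ and, on $[\tau_1,\tau_2]$, both $v>0$ and $\lambda(t)+g\in(\theta_0,\tu)$.
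\end{lemma}

\begin{proof}
As $\tau$ rises to $\min\{t,\bar d\}$,
\[\lambda(t)+\tau-\lambda(\tau)=t-\E[D\mid D\leq t]+\E[D\mid D\leq\tau]\longrightarrow t .\]
Choose $\tau_1$ at which this expression lies in $(\theta_0,\tu)$. As $\phi$ goes from $0$ to $\infty$, $v(\tau_1)$ moves continuously from $(\lambda(t)-\lambda(\tau_1))/\delta_{\tau_1}>0$ to $-\lambda(\tau_1)<0$. So for some $\phi>0$, $v(\tau_1)$ is positive and small enough that $\lambda(t)+g(\tau_1)\in(\theta_0,\tu)$. These strict inequalities persist for all $\tau$ in some interval $[\tau_1,\tau_2]$ and all $\phi$ in some open interval. Finally,
\[g(\tau)=\tau-\frac{1}{1+\phi}\cdot\frac{\lambda(t)-(1-\delta_\tau)\lambda(\tau)}{\delta_\tau},\]
so $g(\tau_1)=g(\tau_2)$ for at most one $\phi$. Choose another.
\end{proof}

Fix these choices, which do not depend on $c$. Let $[a,b]$ be the interval with endpoints $g(\tau_1)$ and $g(\tau_2)$. For $z\in[a,b]$, let $T(z)$ be the smallest $\tau\in[\tau_1,\tau_2]$ with $g(\tau)=z$. This function is lower semicontinuous, hence Borel.

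Given a price $p$ near $\lambda(t)$ and a length $s\in[0,b-a]$, let the doubtful states be $[p+a,\,p+a+s]$, with cutoffs $\tau(\theta)=T(\theta-p)$. They lie in a fixed compact subinterval of $(\theta_0,\tu)$. By \eqref{uform}, $u=-v(\tau)$ in these states. Define
\[A=\E[1-\delta],\qquad B=\E[(1-\delta)\delta],\qquad \xi=\frac{A}{A+\phi B},\qquad \zeta=\phi\xi .\]

\begin{lemma}\label{param}
For all small $c$, there is a pair $(p,s)$ for which the offer is balanced and
\begin{equation}\label{price}
p+(\xi+\zeta)k=\xi\lambda(t).
\end{equation}
Moreover $s$, $1-\xi$ and $\lambda(t)-p$ are $O(c)$, while $A\to\Prob(\theta>\theta_0)$ and $\E w\to U(t)$.
\end{lemma}

\begin{proof}
Let $Z=-\E[(1-\delta)\delta u]$, so that (B2) reads $Z=kA$. Each of $B$, $Z$ and $\Prob(\theta>-k)-A$ has the form $\int_a^{a+s}f(z)h(p+z)\,dz$, where $f$ is a fixed Borel function bounded between positive constants. So each is continuous in $(p,s)$ and lies between positive constant multiples of $s$. In particular, $A$ is bounded away from $0$ for small $s$, and $1-\xi=O(s)$.

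Consider the rectangle $s\in[0,\sqrt c]$, $p\in[\lambda(t)-c^{1/4},\lambda(t)]$, with $c$ small. The function $Z-kA$ is negative when $s=0$ and positive when $s=\sqrt c$. The function $p+(\xi+\zeta)k-\xi\lambda(t)$ is positive when $p=\lambda(t)$. It equals $-c^{1/4}+O(\sqrt c)<0$ when $p=\lambda(t)-c^{1/4}$. By the Poincar\'e--Miranda theorem, two continuous functions with these sign patterns on opposite sides of a rectangle have a common zero. This gives (B2) and \eqref{price}.

From $Z=kA$ we get $s=O(c)$, and the other two estimates follow. The limit of $A$ is then immediate. In safe states $u=\theta-t+O(c)$, so $\E w\to U(t)$.

It remains to check (B1) and (B3). In worthless states $X<0$. In doubtful states $u=-v<0$, and $\delta v$ is bounded away from $0$, so $\delta u+k\leq0$ for small $c$. In every state, \buy\ indicates a smaller mismatch than the other messages. This gives (B1). For (B3), note that $U(t)>0$ and
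\[\E[X-p\mid\pass]\leq\E\theta-t-p\leq U(t)-p,\]
where $p\to\lambda(t)>0$.
\end{proof}

We now rule out all joint deviations in price and information. The firm's problem is not concave, and we handle this by letting one multiplier move with the price.

\begin{lemma}\label{firm}
For all small $c$, the offer in Lemma \ref{param} satisfies \eqref{goal}.
\end{lemma}

\begin{proof}
Let $p'\in[0,\tu]$ and $y$ satisfy (R) and (C). Write $\Delta=p'-p$, so that $|\Delta|\leq\tu$. Let $Y=\E y^*=qA$, which converges to $Y_0=q\,\Prob(\theta>\theta_0)>0$. Let $M$ bound $|X-p'-w|$ for all such $p'$ and all small $c$. Fix $\eta>0$ with
\[\eta\tu\leq\tfrac12\min\{1,\phi\}\qquad\text{and}\qquad 8LM^2\eta\leq Y_0 .\]
Since $\xi\to1$ and $\zeta\to\phi$, for small $c$ we have $\xi\geq\frac12$, $\xi+\eta\Delta\geq0$ and $\xi+\zeta+\eta\Delta\geq1$. Define
\[\Psi=p'+(\xi+\eta\Delta)(X-p'-w)+\zeta\big(\delta(X-p')+k\big).\]
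By (R) and (C),
\begin{equation}\label{split}
p'\,\E y\leq\E[y\Psi]=\E[y^*\Psi]+\E[(y-y^*)\Psi].
\end{equation}
Both constraints bind at $(p,y^*)$, and $\xi A+\zeta B=A$. Hence
\begin{equation}\label{first}
\E[y^*\Psi]=pY+\Delta q(A-\xi A-\zeta B)-\eta\Delta^2Y=pY-\eta\Delta^2Y .
\end{equation}

We bound the last term of \eqref{split} state by state. In a worthless state $y^*=0$, $\delta=1$, $w=-k$ and $X+k\le0$. So
\[\Psi=p'+(\xi+\zeta+\eta\Delta)(X+k-p')\leq X+k\le0,\]
and the contribution is nonpositive.

In any other state, let $\psi$ be the value of $\Psi$ at $p'=p$. By \eqref{uform}, $X-p=u+(\tau-D)-\lambda(\tau)$. Using this and then \eqref{price},
\begin{align*}
\psi&=p+(\xi+\zeta)(\delta u+k)+(\xi+\zeta\delta)\big(\tau-D-\lambda(\tau)\big)\\
&=(\xi+\zeta\delta)(\tau-D)+\xi\big[\lambda(t)+(1+\phi)\delta u-(1+\phi\delta)\lambda(\tau)\big].
\end{align*}
The bracket is $0$ in safe states, where $\delta=0$ and $\tau=t$. It is $0$ in doubtful states by \eqref{vdef}. Since $y^*=\mathbf 1_{\{D<\tau\}}$, it follows that
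\[(y-y^*)\psi\leq-\tfrac12|y-y^*|\,|\tau-D| .\]
Also
\[\Psi-\psi=\Delta\big[1-\xi-\zeta\delta+\eta(X-p'-w)\big],\]
which is at most $|\Delta|m$ in absolute value, where $m(\theta)=|1-\xi-\zeta\delta(\theta)|+\eta M$. Therefore
\[(y-y^*)\Psi\leq\big(|\Delta|m-\tfrac12|\tau-D|\big)^+ .\]
The density of $D$ is at most $L$, so the expectation of the right-hand side given $\theta$ is at most $2L\Delta^2m^2$.

In safe states $1-\xi-\zeta\delta=O(c)$. In doubtful states it is bounded, and those states have probability $O(c)$. Thus $\E[m^2\mathbf 1_{\{\theta>-k\}}]\leq2\eta^2M^2+O(c)$. Combining this with \eqref{split} and \eqref{first},
\[p'\,\E y-pY\leq\Delta^2\big(4L\eta^2M^2-\eta Y+O(c)\big),\]
where the $O(c)$ term does not depend on the deviation. By the choice of $\eta$, the factor in parentheses has limit at most $-\eta Y_0/2<0$.
\end{proof}

Together, the lemmata give the main result.

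\begin{theorem}\label{main}
Let $t\in(\theta_0,\bar t)$. For all sufficiently small $c$, there is a pure-strategy equilibrium in which consumers visit $1/F(t)$ firms on average. As $c\to0$, the price converges to $\lambda(t)$, profit to $\lambda(t)\Prob(\theta>\theta_0)$, and consumer surplus to $U(t)$. Consequently:
\begin{enumerate}
\item Every consumer surplus in $[0,\bar U]$ is attainable.
\item If $\tl\leq0$, the attainable set is exactly $[0,\E\theta^+]$. There are equilibria with active search along which the markup converges to $0$ and consumer surplus converges to the first best, $\E\theta^+$.
\end{enumerate}
\end{theorem}

\begin{proof}
The offer in Lemma \ref{param} is balanced and satisfies \eqref{goal}, so it is an equilibrium offer. The limits follow from Lemmata \ref{consumer} and \ref{param}. As $t$ varies, $U(t)$ covers $(0,\bar U)$, and the attainable set is closed. If $\tl\leq0$, then $\bar U=\E\theta^+$, which bounds consumer surplus because $X_i\leq\theta$. Letting $t$ fall to $0$ slowly enough with $c$ gives the last claim, since $\lambda(t)\leq t$ and $F(t)\to0$.
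\end{proof}

The correlation between two match values is $\operatorname{Var}\theta/(\operatorname{Var}\theta+\operatorname{Var}D)$. The theorem places no lower bound on it. In particular, the second part applies when $\theta$ is nearly constant but has a thin lower tail that reaches $0$.

One might suspect that correlation merely adds equilibria to Diamond's. It can also remove his.

\begin{proposition}\label{nodiamond}
If $\Prob(X_i<0)=0$, the Diamond outcome is an equilibrium outcome for every $c$. If $\Prob(X_i<0)>0$ and $c$ is small, no equilibrium, pure or mixed, has the Diamond outcome.
\end{proposition}

\begin{proof}
When all visitors are on their first visit, their option to leave implies that any offer earns $p'\,\E y\leq\E[Xy]\leq\E X^+$. If $X\geq0$, the uninformative offer with price $\E X$ attains this bound and gives no reason to search. This proves the first claim.

For the second, suppose that an equilibrium has the Diamond outcome. Almost every offer attains the bound, so it sells exactly when $X>0$, at the price $p^M=\E[X\mid X>0]$. In particular, its message reveals whether $X>0$. Consider a consumer who, on learning that $X>0$ at the first firm, visits a second, and buys from the first only if the value at the second is positive too. Since $\Prob(X>0\mid\theta)=F(\theta)$ and $\E[X\mid X>0,\theta]=\lambda(\theta)$, she obtains at least $\kappa-c$, where
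\[\kappa=\E\big[F(\theta)^2\big(\lambda(\theta)-p^M\big)\mathbf 1_{\{\theta>0\}}\big].\]
Under the density proportional to $Fh$, the mean of $\lambda(\theta)$ is $p^M$, so $\kappa$ is a positive multiple of the covariance of $F(\theta)$ and $\lambda(\theta)$. Both functions are nondecreasing. Both are strictly increasing on $(\theta_0,\min\{\tu,\bar d\})$, which is nonempty because $\Prob(X<0)>0$. Hence $\kappa>0$, and for $c<\kappa$ consumer surplus cannot be $0$.
\end{proof}

\begin{example}
Let $\theta$ and $D_i$ be uniform on $[0,1]$. The Diamond outcome has price $1/3$ and profit $1/6$. Here $\kappa=1/72$, so it is not an equilibrium for $c<1/72$. Instead, each $t\in(0,1/2)$ yields equilibria with $1/t$ visits per consumer. The price and profit approach $t/2$, and consumer surplus approaches $1/2-t$. The first best is $1/2$. In the construction one can take $\phi=1$. Then $v(\tau)=(t-\tau)/4$, and a doubtful state $\theta$ has a cutoff close to $(4\theta-t)/3$.
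\end{example}

\subsection{Homogeneous Products}

Now let $D_i\equiv0$, so that all firms sell the same good, as in \cite{diamond}. We keep the assumptions on $\theta$. Since $X_i=\theta$, signals depend on the firm's own match value alone. Here we can describe the attainable set exactly.

\begin{theorem}\label{homog}
For each $p\in(\theta_0,\bar t)$ and all sufficiently small $c$, there is a pure-strategy equilibrium with price $p$, and its consumer surplus converges to $U(p)$. For any $c$, no equilibrium, pure or mixed, gives consumers more than $\bar U$. The attainable set is therefore $[0,\bar U]$.
\end{theorem}

\begin{proof}
Take $q=1$, so that $k=c$. Fix $a\in(\theta_0,p)$ and $\rho\in(0,p-a)$. Set $\delta=1$ on the worthless states $\theta\leq-c$, set $\delta=\rho/(p-\theta)$ on the doubtful states $[a,a+s]$, and set $\delta=0$ on the remaining, safe states. Since $\delta u=-\rho$ in doubtful states, (B2) reads
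\[(\rho-c)\,\E\big[(1-\delta)\mathbf 1_{\text{doubtful}}\big]=c\,\Prob(\text{safe}).\]
For small $c$, the intermediate value theorem gives a solution $s=O(c)$. Then (B1) holds, and $\E w\to U(p)>0$, so the offer is balanced.

Let $S=p/(\rho-c)>1$ and $\psi=p+S\big(c+\delta(\theta-p)\big)$. This equals $p+Sc$ in safe states, is $0$ in doubtful states, and is nonpositive in worthless states. By (B2), $p\,\E y^*=\E[y^*\psi]=\E\psi^+$. Consider a deviation, with $\Delta=p'-p$.

If $\Delta\geq0$, adding $S$ times (R) to the firm's revenue gives
\[p'\,\E y\leq\E\big[y\big(\psi+(1-S)\Delta\big)\big]\leq\E\psi^+ .\]
If $\Delta<0$, adding $S$ times (C) gives $p'\,\E y\leq\E[y\Psi]$, where $\Psi=p'+S\big(c+\delta(\theta-p')\big)$. This is nonpositive in worthless states, equals $\psi-|\Delta|>0$ in safe states, and is at most $S|\Delta|$ in doubtful states. Hence
\[p'\,\E y\leq\E\psi^+-|\Delta|\big(\Prob(\text{safe})-S\,\Prob(\text{doubtful})\big),\]
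which is less than $\E\psi^+$ for small $c$. Thus \eqref{goal} holds.

The upper bound is the first best if $\tl\leq0$. If $\tl>0$, it follows once we show that prices are at least $\tl$, which is Diamond's argument. Suppose that the lowest point $\underline p$ of the support of prices is below $\tl$, and pick $p'\in(\underline p,\min\{\tl,\underline p+c\})$. Whatever she believes about $\theta$, a consumer buys as soon as she first meets a price of at most $p'$. Indeed, buying beats leaving, and further search saves less than $c$. A firm that charges $p'$ therefore sells to all its visitors, and earns more than any firm with a price in $[\underline p,p')$. This is a contradiction.
\end{proof}

\begin{remark}
Recall matters here. Suppose that $\theta\geq0$ and that consumers cannot return to a firm. Let $\Pi$ and $U$ be profit and consumer surplus in some equilibrium. A firm that reveals nothing sells to all first-time visitors at any price below $\E\theta-(U-c)^+$. Hence $\E\theta-(U-c)^+\leq\Pi\leq\E\theta-U$, which forces $U=0$ and $\Pi=\E\theta$, and leaves no room for search costs. Without recall, then, the paradox holds in this case.
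\end{remark}

\subsection{A Small Chance of No Need}

Our last result perturbs Whitmeyer's large market directly. Let $G$ be any continuous cdf on $[0,1]$, and let $\bar x$ be the top of its support. With probability $1-\beta$, values are i.i.d.\ with cdf $G$. With probability $\beta$, the consumer has no need for the product and $X_i=-\gamma<0$ for all $i$. Signals may depend only on $X_i$. This is no restriction, because $X_i$ identifies the state. When $\beta=0$, consumer surplus is $0$ for every $c>0$.

\begin{theorem}\label{noneed}
Let $\beta,\gamma>0$ satisfy $\beta\gamma<(1-\beta)\bar x$. For all sufficiently small $c$, there is a pure-strategy equilibrium with active search. As $c\to0$, its markup converges to $0$ and its consumer surplus converges to $(1-\beta)\bar x-\beta\gamma$.
\end{theorem}

\begin{proof}
For $t\in(0,\bar x)$, let $q=1-G(t)$ and $\ell=\E_G[X-t\mid X>t]$. Let $k\in(0,\min\{\ell,\gamma\})$ solve
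\begin{equation}\label{kdef}
\beta(\ell-k)(\gamma-k)=(1-\beta)\,k\,(\ell+\gamma-k).
\end{equation}
On this interval the left-hand side falls to $0$ and the right-hand side rises from $0$, so the solution is unique and continuous in $t$. Thus $qk$ is a positive continuous function of $t$, which vanishes as $t\to\bar x$. For each small $c$ we can therefore choose $t$ with $qk=c$, in such a way that $t\to\bar x$ as $c\to0$.

Set $p=\ell-k$. When $X\geq0$, the firm says \buy\ if $X>t$ and \pass\ otherwise. When $X=-\gamma$, it says \pass\ with probability $1-q$, says \buy\ with probability $q(1-\delta)$, and warns otherwise, where $1-\delta=(\gamma-k)/(p+\gamma)$.

In the first state, $u=t+k$ and $w=t$. In the second, $u=-p-\gamma$ and $w=-\gamma$, so $\delta u+k=u-w=-p$. Hence (B1) holds, and (B2) is \eqref{kdef}. Also $\E w=(1-\beta)t-\beta\gamma$, which exceeds $\E[X-p\mid\pass]$ and is positive for small $c$. So the offer is balanced.

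The firm sells whenever $X>w$ and never when $X<w$. By (R), any deviation therefore satisfies
\[p'\,\E y\leq\E[y(X-w)]\leq\E(X-w)^+=\E[y^*(X-w)]=p\,\E y^*,\]
which is \eqref{goal}. Finally, $q<1$ for small $c$, $p<\bar x-t\to0$, and consumer surplus is $\E w+c$.
\end{proof}

Since $\beta$ and $\gamma$ can be arbitrarily small, every such market is arbitrarily close to one in which cheap search can give consumers almost all of the first-best surplus. This proof uses only (R), so the result holds with or without recall.

\section{Discussion}

\cite{whit} observed that the information on which Wolinsky's consumers rely is supplied by firms, and that firms have reason to withhold it. With independent values, this ends all search. With correlated values, the same urge to oversell gives consumers a reason to consult a rival, and that can restore competition. Free search and advertising are sufficient to escape the paradox, but neither is necessary.

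Very little advice is needed for this. In Theorem \ref{main}, the doubtful states have probability of order $c$, yet they support prices that stay far from the monopoly level as $c$ vanishes. The price is held in place by the small chance that the next seller will say that the consumer should not buy anything.

The results have limits. They concern search costs that are small relative to the common uncertainty, and they show that competitive outcomes are equilibria, not that every equilibrium is competitive. They use the large market, since Lemma \ref{dev} requires that a further opinion always be available. And when products are differentiated and $\tl>0$, we have not determined whether a consumer surplus above $\bar U$ is attainable.

\end{document}
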